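\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs,enumerate}
\usepackage{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Pf}{\mathscr{P}_{\mathrm{f}}}
\newcommand{\cati}{\mathbf{I}}
\newcommand{\cata}{\mathbf{Amen}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\rk}{\operatorname{rk}_{\mathbf Q}}
\newcommand{\iet}{\operatorname{IET}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[defin]{Remarks}

\begin{document}

\title{Direct proofs for extensive amenability\\ and for interval exchanges of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Juschenko, Matte Bon, Monod and de la Salle showed that extensive amenability passes to semidirect products defined by functors, and deduced that groups of interval exchange transformations of rational rank at most two are amenable. We give short, self-contained and mutually independent proofs of both theorems.

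For interval exchanges we write down almost invariant probability measures on the group: cut the interval at a random finite set, then choose uniformly among the group elements that translate every piece. The verification uses only finite sums. It involves no cocycle, no semidirect product and no random walk.
\end{abstract}

\section{Introduction}

A \emph{mean} on a set $X$ is a positive unital linear form on $\ell^\infty(X)$, and an action $G\acts X$ is \emph{amenable} when it preserves a mean. The following stronger property arose in the work of Juschenko and Monod~\cite{JM}. It was named and studied by Juschenko, Matte Bon, Monod and de la Salle~\cite{JMMS}. We write $\Pf(X)$ for the set of finite subsets of $X$.

\begin{defin}
Call a mean on $\Pf(X)$ \emph{exhausting} if, for each $x\in X$, it gives weight one to $\{A : x\in A\}$. An action $G\acts X$ is \emph{extensively amenable} if $G$ preserves an exhausting mean on $\Pf(X)$.
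\end{defin}

By finite additivity, an exhausting mean also gives weight one to $\{A: B\subset A\}$ for each finite $B\subset X$.

The purpose of this note is to simplify the proofs of the two main theorems of~\cite{JMMS}. The first concerns a functor $F$ from the category $\cati$ of finite sets and injections to the category $\cata$ of amenable groups. For an arbitrary set $X$, let $F(X)$ be the direct limit of the groups $F(A)$, $A\in\Pf(X)$. This extends $F$ to all sets and injections. If $G$ acts on $X$, then $F(X)\rtimes G$ acts on $F(X)$, the first factor by left translations and the second by automorphisms. One calls $F$ \emph{tight} on $X$ if none of the maps $F(X\setminus\{x\})\to F(X)$, $x\in X$, is surjective.

\begin{thm}[Theorem 1.3 in~\cite{JMMS}]\label{T:functor}
Consider a functor $F\colon\cati\to\cata$ and an action $G\acts X$.
\begin{enumerate}[(i)]
\item If $G\acts X$ is extensively amenable, then $F(X)\rtimes G\acts F(X)$ is both amenable and extensively amenable.
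\item If $F$ is tight on $X$ and $F(X)\rtimes G\acts F(X)$ is amenable, then $G\acts X$ is extensively amenable.
\end{enumerate}
\end{thm}

\begin{cor}[Corollary 1.4 in~\cite{JMMS}]\label{C:functor}
In the situation of~(i), every subgroup $H\le F(X)\rtimes G$ whose intersection with $\{1\}\times G$ is amenable is itself amenable.
\end{cor}

\paragraph{Groups of interval exchanges.}
The group $\iet$ consists of the bijections of $\R/\Z$ that agree with a rotation on each member of some finite partition into arcs $[a,b)$. The \emph{angles} of $g\in\iet$ are the finitely many values of $gx-x$. For $G\le\iet$, the angles of all elements of $G$ generate a subgroup $\Lambda(G)\le\R/\Z$. The \emph{rational rank} $\rk(G)$ is the supremum of the ranks of the free abelian subgroups of $\Lambda(G)$.

\begin{thm}[Theorem 1.9 in~\cite{JMMS}]\label{T:iet}
Every subgroup $G\le\iet$ with $\rk(G)\le2$ is amenable.
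\end{thm}

It is here that most is saved. A finite set $A\ni0$ cuts $[0,1)$ into pieces, and the elements of $G$ that translate each piece form a non-empty \emph{finite} set $G_A$. For $s\in G_A$ one has
\[ G_{sA}=G_A\,s^{-1}. \]
Thus, if $A$ is a random set that contains the break points of the generators and has an almost invariant law, then a uniform element of $G_A$ has an almost invariant law as well. In rank at most two, such a set $A$ is obtained by tossing finitely many independent coins.

\paragraph{Relation to earlier work.}
The proof of Theorem~\ref{T:iet} in~\cite{JMMS} has three stages.
\begin{enumerate}[(a)]
\item The action on the circle is recurrent by comparison with $\Z^2$. Hence it is extensively amenable, by an argument with inverted orbits, Kesten's criterion and the Fourier-analytic Lemma~3.1 of~\cite{JM}. One may use the original argument of~\cite{JNS} instead.
\item Theorem~\ref{T:functor}(i) and Corollary~\ref{C:functor} are established for the functor $\Sym$ of finitely supported permutations.
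\item A cocycle, which compares the left- and right-continuous versions of an exchange, embeds $G$ in $\Sym(\R/\Z)\rtimes G$ in such a way that the corollary applies.
\end{enumerate}
Bartholdi's survey~\cite[\S9]{Bartholdi} takes the same route. Below, (b) and (c) are replaced by the identity displayed above, and all that remains of (a) is one computation, Lemma~\ref{L:coins}. That computation is not new. It is the product construction of~\cite{JM,JS,JNS}, applied to the classical logarithmic cut-off function on $\Z^2$.

The closest precedent for passing directly from random partitions to measures on the group is the proof of amenability for certain polygon exchange groups in~\cite[\S4]{OpenAI}. There the partitions come from correlated random fields. A reference partition is fixed for each multiset of cell shapes, and cells of equal shape are matched at random. Our argument rests on the same principle. On an interval, the finiteness of $G_A$ makes shapes, reference partitions and matchings unnecessary, and the measures lie in the given subgroup $G$.

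Our proof of Theorem~\ref{T:functor} shortens the existing one and keeps its ingredients. The averaging and the support map come from~\cite[Theorem 3.14]{JMMS}; see also~\cite[Proposition 9.5]{Bartholdi} for a later treatment. Taking unions of independent copies is a device from~\cite[Lemma 3.1]{JM}. We average once, directly on $\Pf(F(X))$. This dispenses with the category of amenable actions, the composition of functors and the lamplighter characterization of extensive amenability, all of which are used in~\cite{JMMS}.

\paragraph{Organization of the paper.}
Theorem~\ref{T:functor} and its corollary are proved in \S\ref{S:functor}, and Theorem~\ref{T:iet} in \S\ref{S:iet}. Either section can be read without the other, and neither uses any result of the papers just discussed. The results of~\cite{JMMS} on Poisson boundaries and its counterexamples are not considered here.

\section{Functors from finite sets to amenable groups}\label{S:functor}

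\paragraph{Notation.}
We write $m(f)$ or $\int f\,dm$ for the value of a mean, and $gm$ for its push-forward by $g$. For $Y\subset X$, let $F_Y\le F(X)$ be the image of $F(Y)\to F(X)$. These subgroups increase with $Y$ and satisfy $gF_Y=F_{gY}$ for $g\in G$. Every element of $F(X)$ lies in $F_A$ for some finite $A$.

\medskip
We shall use Day's fixed point theorem: an amenable group acting by affine homeomorphisms on a non-empty compact convex subset of a locally convex space has a fixed point.

\begin{proof}[Proof of Theorem~\ref{T:functor}(i)]
Let $[n]=\{1,\dots,n\}$ for $n\geq0$. The exhausting means on $\Pf(F([n]))$ form a weak-* compact convex set. It is non-empty, since it contains the cluster points of the net of Dirac masses $(\delta_E)$, ordered by inclusion of $E$. The group $F([n])\rtimes\Sym([n])$ acts on this set and is amenable, as it has an amenable subgroup of finite index. Let $m_n$ be a fixed point.

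Given $A\in\Pf(X)$, choose an injection $i\colon[n]\to X$ with image $A$. Let $m_A$ be the mean on $\Pf(F(X))$ obtained by pushing $m_n$ forward under $E\mapsto F(i)(E)$. It does not depend on $i$, because $m_n$ is $\Sym([n])$-invariant. Using the injection $g\circ i$ for $gA$, we get
\begin{equation}\label{E:equivariant}
 gm_A=m_{gA}\qquad(g\in G).
\end{equation}
Since $m_n$ is $F([n])$-invariant and exhausting, and $F(i)$ is a homomorphism onto $F_A$, we also have
\begin{equation}\label{E:local}
 am_A=m_A\quad\text{and}\quad m_A(\{E: a\in E\})=1\qquad(a\in F_A).
\end{equation}

Take a $G$-invariant exhausting mean $m$ on $\Pf(X)$, and define a mean on $\Pf(F(X))$ by
\[ M(f)=\int m_A(f)\,dm(A). \]
It is $G$-invariant by~\eqref{E:equivariant}. For any $a\in F(X)$, the sets $A$ with $a\in F_A$ have $m$-weight one. So~\eqref{E:local} shows that $M$ is $F(X)$-invariant and exhausting. This is extensive amenability.

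Now let $H$ be any subgroup of $F(X)\rtimes G$, and let $O$ be the $H$-orbit of $1\in F(X)$. The sets $E$ containing $1$ have $M$-weight one. Therefore
\begin{equation}\label{E:orbit}
 f\longmapsto\int\frac1{|E\cap O|}\sum_{a\in E\cap O}f(a)\;dM(E),
\end{equation}
with integrand zero when $E\cap O=\varnothing$, is an $H$-invariant mean on $O$. For $H=F(X)\rtimes G$ we have $O=F(X)$, which gives amenability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:functor}]
The orbit $O$ is $H/K$, where $K=H\cap(\{1\}\times G)$. Let $\kappa$ be a left-invariant mean on $K$. Send $f\in\ell^\infty(H)$ to the function $hK\mapsto\int f(hk)\,d\kappa(k)$ and apply~\eqref{E:orbit}. The result is a left-invariant mean on $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:functor}(ii)]
Let $\nu$ be a mean on $F(X)$ invariant under $F(X)\rtimes G$. By tightness, each subgroup $F_{X\setminus\{x\}}$ has at least two left cosets, so its weight is at most $1/2$. For $a\in F(X)$ put
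\[ \sigma(a)=\{x\in X: a\notin F_{X\setminus\{x\}}\}. \]
If $a\in F_A$ then $\sigma(a)\subset A$. Thus $\sigma$ maps $F(X)$ to $\Pf(X)$, and it is $G$-equivariant. The iterated integral
\[ \nu_k(f)=\int\!\cdots\!\int f\big(\sigma(a_1)\cup\dots\cup\sigma(a_k)\big)\,d\nu(a_1)\cdots d\nu(a_k) \]
is a mean on $\Pf(X)$. It is $G$-invariant, as one sees by using the invariance of $\nu$ in each variable in turn. For every $x\in X$,
\[ \nu_k(\{A: x\notin A\})=\nu(F_{X\setminus\{x\}})^k\le2^{-k}. \]
Hence any weak-* cluster point of $(\nu_k)$ is $G$-invariant and exhausting.
\end{proof}

\section{Interval exchanges of rational rank at most two}\label{S:iet}

We need two standard facts. A group is amenable if all its finitely generated subgroups are. A group $G$ with a finite generating set $S$ is amenable if it satisfies \emph{Reiter's condition}: for every $\varepsilon>0$ there is a probability measure $\mu$ on $G$ with $\sum_{g}|\mu(gs)-\mu(g)|<\varepsilon$ for all $s\in S$.

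\subsection{Exchanges with prescribed cuts}

Identify $\R/\Z$ with $[0,1)$. The \emph{pieces} of a finite set $A=\{0=a_1<\dots<a_k\}\subset[0,1)$ are the intervals $[a_j,a_{j+1})$, where $a_{k+1}=1$. For $G\le\iet$ define
\[ G_A=\{g\in G:\ g\text{ is a translation on each piece of }A\}. \]
Here a translation is a map $x\mapsto x+c$ of the real line, without reduction modulo one. The sets $G_A$ increase with $A$. Every $g\in G$ belongs to one of them: take for $A$ the endpoints of its arcs together with $0$ and $g^{-1}(0)$.

\begin{lemma}\label{L:cuts}
We have $1\le|G_A|\le|A|!$. If $s\in G_A$, then $0\in sA$ and $G_{sA}=G_As^{-1}$.
\end{lemma}

\begin{proof}
The identity lies in $G_A$. An element $s\in G_A$ translates the pieces of $A$ to intervals that tile $[0,1)$, so it is determined by the order in which it places them. The left endpoints of these intervals form the set $sA$. Hence $0\in sA$, and $s$ translates the pieces of $A$ onto the pieces of $sA$. It follows that $g\in G$ is a translation on each piece of $sA$ if and only if $gs$ is a translation on each piece of $A$.
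\end{proof}

\subsection{Random cuts}

The second ingredient is the product construction of~\cite{JM,JS,JNS}, which we prove in the form needed. Put $H_N=1+\frac12+\dots+\frac1N$.

\begin{lemma}\label{L:coins}
Let $S=S^{-1}$ be a set of permutations of a set $X$. Let $D_0\subset D_1\subset\cdots$ be finite subsets of $X$ such that, for some constant $C$,
\[ sD_{n-1}\subset D_n\quad\text{and}\quad|D_n\setminus D_{n-1}|\le Cn\qquad(s\in S,\ n\ge1). \]
Then for each $N\ge1$ there is a probability measure $p$ on $\Pf(X)$, carried by the sets $A$ with $D_0\subset A\subset D_N$, such that
\[ \sum_A|p(sA)-p(A)|\le\pi\sqrt{2C/H_N}\qquad(s\in S). \]
\end{lemma}

\begin{proof}
The function
\[ \theta=\frac{\pi}{2H_N}\sum_{n=1}^N\frac1n\,\mathbf 1_{D_{n-1}} \]
takes values in $[0,\pi/2]$, equals $\pi/2$ on $D_0$ and vanishes outside $D_N$. Put each point $x$ in $A$ independently with probability $\sin^2\theta(x)$. Then $D_0\subset A\subset D_N$, and the law of $A$ is $p=\xi^2$, where
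\[ \xi(A)=\prod_{x\in A}\sin\theta(x)\prod_{x\notin A}\cos\theta(x). \]

Fix $s\in S$. If $\theta(sx)\ne\theta(x)$, there is $n\le N$ such that exactly one of $x$ and $sx$ lies in $D_{n-1}$. The other then lies in $D_n\setminus D_{n-1}$. So $n$ is unique, $|\theta(sx)-\theta(x)|=\pi/(2nH_N)$, and a given $n$ occurs for at most $2Cn$ points $x$. Consequently
\[ \delta^2:=\sum_x\big(\theta(sx)-\theta(x)\big)^2\le\sum_{n=1}^N2Cn\,\frac{\pi^2}{4n^2H_N^2}=\frac{\pi^2C}{2H_N}. \]

The number $\xi(sA)$ is given by the same product as $\xi(A)$, with $\theta(sx)$ in place of $\theta(x)$. Summing over $A$ and using $\sin u\sin v+\cos u\cos v=\cos(u-v)$, we find
\[ \sum_A\xi(sA)\,\xi(A)=\prod_x\cos\big(\theta(sx)-\theta(x)\big)\ge1-\frac{\delta^2}2 . \]
The last step uses $\cos t\ge1-t^2/2$ and the inequality $\prod(1-t_x)\ge1-\sum t_x$ for $t_x\in[0,1]$. Since $\xi$ and $\xi\circ s$ are unit vectors in $\ell^2(\Pf(X))$, this says that $\|\xi\circ s-\xi\|_2\le\delta$. By the Cauchy--Schwarz inequality,
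\[ \sum_A|p(sA)-p(A)|\le\|\xi\circ s-\xi\|_2\,\|\xi\circ s+\xi\|_2\le2\delta.\qedhere \]
\end{proof}

\subsection{Almost invariant measures on the group}

\begin{proof}[Proof of Theorem~\ref{T:iet}]
The rank does not increase on passing to a subgroup, so we may assume that $G$ has a finite symmetric generating set $S$. Choose a finite set $D\ni0$ with $S\subset G_D$.

An angle of a product is a sum of angles of the factors, so $\Lambda(G)$ is finitely generated. As its rank is at most two, $\Lambda(G)=T+\Z\alpha+\Z\beta$ for a finite subgroup $T$ and some $\alpha,\beta\in\R/\Z$, possibly zero. Choose an integer $L\ge1$ such that every angle of every $s\in S$ has the form $t+i\alpha+j\beta$ with $t\in T$ and $|i|,|j|\le L$. The sets
\[ D_n=D+T+\{i\alpha+j\beta:\ i,j\in\Z,\ |i|,|j|\le Ln\}\subset\R/\Z \]
satisfy $sD_{n-1}\subset D_n$. Counting the new pairs $(i,j)$ gives $|D_n\setminus D_{n-1}|\le Cn$ with $C=8L^2|D||T|$. Fix $N$ and let $p$ be the measure given by Lemma~\ref{L:coins}.

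Let $u_A$ be the uniform probability measure on the finite set $G_A$, and set $u_A=0$ if $0\notin A$. Whenever $p(A)>0$ we have $D\subset A$, hence $0\in A$ and $S\subset G_A$. In particular,
\[ \mu=\sum_Ap(A)\,u_A \]
is a probability measure on $G$. Let $s\in S$. By Lemma~\ref{L:cuts}, $u_A(gs)=u_{sA}(g)$ for all $g\in G$ whenever $p(A)>0$. This gives the first formula below, and the substitution $A\mapsto sA$ gives the second:
\[ \mu(gs)=\sum_Ap(A)\,u_{sA}(g),\qquad\mu(g)=\sum_Ap(sA)\,u_{sA}(g). \]
Subtracting and summing over $g$, we obtain
\begin{equation}\label{E:reiter}
 \sum_{g\in G}|\mu(gs)-\mu(g)|\le\sum_A|p(A)-p(sA)|\le\pi\sqrt{2C/H_N}.
\end{equation}
The harmonic series diverges, so $G$ satisfies Reiter's condition.
\end{proof}

\begin{remarks}\
\begin{enumerate}[(i)]
\item The proof bounds the size of F{\o}lner sets. The measure $\mu$ is carried by $G_{D_N}$, which has at most $|D_N|!$ elements, and $|D_N|=O(N^2)$. Write $\mu=\int_0^\infty\mathbf 1_{\{\mu>t\}}\,dt$ in~\eqref{E:reiter} and sum over $S$. Some non-empty level set $E$ then satisfies
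\[ \sum_{s\in S}|Es\mathbin{\triangle}E|\le\pi|S|\sqrt{2C/H_N}\,|E|. \]
Since $H_N\ge\log N$, there is a constant $c=c(S)$ with the following property. For every $k\ge1$, some non-empty $E\subset G$ with $|E|\le\exp\exp(ck^2)$ satisfies $|Es\mathbin{\triangle}E|\le|E|/k$ for all $s\in S$.
\item The hypothesis on the rank enters only through the linear bound on $|D_n\setminus D_{n-1}|$. To our knowledge the amenability of the whole group $\iet$ is still open; see~\cite{Gouezel} for a recent discussion.
\end{enumerate}
\end{remarks}

\end{document}
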